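# Exact Limits to Two-Body Predictions of the Efimov Three-Body Parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the Efimov resonance position $a_-$ can move while all two-body physics is held fixed to arbitrary accuracy, for atoms with local, isotropic singlet and triplet potentials. A fine ripple in these potentials disappears from two-body observables and pair wave functions, yet leaves a finite three-body force, which we obtain in closed form. The force is attractive for a spin-independent ripple and repulsive for a singlet ripple. For models without deep dimers, this gives the exact range of $a_-$. Spin-independent changes move the ground state only inward, and they reach every inward position at any Feshbach resonance strength. Singlet ripples reach every outward position, provided the triplet potential alone binds no trimer. We also find the sharp condition that restores predictive power for spin-independent changes: the pair wave function must be controlled with a Hölder exponent larger than $1/2$.

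---

Near a Feshbach resonance, the scattering length $a$ accounts for low-energy two-body physics. Three bosons need more information, because they form a series of Efimov trimers whose thresholds are asymptotically spaced by a factor $e^{\pi/s_0}\approx22.7$, with $s_0\approx1.00624$ [1,2]. The series is anchored by $a_-$, the scattering length at which its lowest member unbinds. A second parameter, $\eta$, describes decay into deep dimers.

Much evidence suggests that two-body physics nevertheless fixes $a_-$. Single-channel calculations give $a_-\approx-9.7\,r_{\rm vdW}$, where $r_{\rm vdW}$ is the van der Waals length [3], and this universality has been traced to the zero-energy pair wave function [4]. Chapurin *et al.* [5] found a definite violation in $^{39}$K, measuring $a_-=-14.05(17)\,r_{\rm vdW}$ and $\eta=0.25(1)$ at resonance strength $s_{\rm res}=2.57$. Their multichannel model, fitted to two-body data, gave $-13.1(3)\,r_{\rm vdW}$. Secker *et al.* later obtained $-14.03\,r_{\rm vdW}$ with realistic potentials [6]. Etrych *et al.* found $-13(1)\,r_{\rm vdW}$ at four more resonances and suggested that $s_{\rm res}$ sets the departure [7], as it does in simple two-channel models [8]. Other calculations show that three-atom spin structure also matters [9,10].

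Our goal is to find the limit of any such prediction. Explicit three-body forces are known to shift $a_-$ [11]. So can unitary transformations of the pair interaction that preserve phase shifts, but these change the pair wave functions and generally make the potential nonlocal [12]. We allow neither. We ask which values of $a_-$ are compatible with given two-body observables *and* wave functions when the forces are pairwise, local and isotropic.

In this Letter, we answer this question for models without deep dimers, and we derive the underlying mechanism for potentials of any depth. All proofs are in the Supplemental Material.

We set $\hbar=m=1$, label the three pairs by $\alpha,\beta,\gamma$, and consider

$$H=T+\mathcal E+\sum_\alpha V(r_\alpha),\qquad V=V_SP^S+V_TP^T. \tag{1}$$

Here $T$ is the kinetic energy, and $P^{S,T}$ project on the electronic singlet and triplet states of a pair. The matrix $\mathcal E$ is the hyperfine and Zeeman energy at field $B$, measured from the entrance threshold. We assume $|V_{S,T}(r)|\le C(1+r)^{-6}$, which allows an inner wall of any finite height.

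We change the interaction by

$$V\to V+u,\qquad u=f^{-1}\Big(f''+\frac2r f'\Big). \tag{2}$$

The *pair factor* $f=f_S(r)P^S+f_T(r)P^T$ is smooth and positive, and equals one outside a compact interval in $r>0$.

Call a sequence of changes within a fixed interval *invisible* if the regular two-body radial solutions converge to the original ones, in each partial wave and spin block, uniformly for bounded distances, energies and fields. Phase shifts, dimer energies, the map $a(B)$, the effective range and $s_{\rm res}$ then converge too. Every sequence with $f\to1$ uniformly is invisible.

Now choose a shell $I=[\rho_1,\rho_2]$ with $0<\rho_1<\rho_2<2\rho_1$, and smooth real functions $w_S,w_T$ supported in $I$. A *ripple* is the pair factor

$$f=1+q^{-1/2}A(r)\sin qr,\qquad A=w_SP^S+w_TP^T. \tag{3}$$

**Theorem 1.** *As $q\to\infty$ the ripple is invisible, while the three-body Hamiltonian converges to $H+W$ in the norm-resolvent sense, with error $O(q^{-1/2})$. The limit contains the three-body force*

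$$W=\frac18\sum_{\alpha<\beta}\left([A_\alpha,A_\beta]^\dagger[A_\alpha,A_\beta]-\frac{c_{\alpha\beta}^2}{4-c_{\alpha\beta}^2}\{A_\alpha,A_\beta\}^2\right), \tag{4}$$

*where $A_\alpha=A(r_\alpha)$ acts on pair $\alpha$, and $c_{\alpha\beta}$ is the cosine of the angle between sides $\alpha$ and $\beta$ of the atomic triangle. Any finite sum of such forces is also a limit of invisible changes.*

The theorem holds with any number of deep dimers. It implies convergence of the time evolution, so the effect is not confined to a narrow window of energy.

Spin controls the sign of the force. A spin-independent ripple, $w_S=w_T=w$, is attractive:

$$W=-\frac12\sum_{\alpha<\beta}w(r_\alpha)^2w(r_\beta)^2\,\frac{c_{\alpha\beta}^2}{4-c_{\alpha\beta}^2}. \tag{5}$$

A singlet ripple, $w_S=w$ and $w_T=0$, is repulsive:

$$W\ge\frac{3}{32}\sum_{\alpha<\beta}w(r_\alpha)^2w(r_\beta)^2\,\frac{1-c_{\alpha\beta}^2}{4-c_{\alpha\beta}^2}\,\Pi. \tag{6}$$

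Here $\Pi$ projects on the doublet states of the three electron spins, which have total spin $1/2$.

We next turn to the resonance location. Trimer thresholds are sharp when no dimer is available for decay. We call a field $B$ *unbound* if $\mathcal E\ge0$ vanishes only on the entrance spin state, and if no pair has a bound state or zero-energy resonance at or below the three-atom threshold. Equation (S10) states this precisely. It is the situation on the $a<0$ side of a resonance without deep dimers.

**Theorem 2.** *Let $B$ be unbound, and suppose that $H$ has $n$ trimers at $B$ and none at threshold.*

*(a) In any prescribed shell, there is an invisible sequence of spin-independent ripples, each of which puts trimer $n+1$ exactly at threshold at $B$.*

*(b) Suppose that $n\ge1$, that $T+\sum_\alpha V_T(r_\alpha)\ge0$, and that the entrance state has a doublet component. Then there is an invisible sequence of finite sums of singlet ripples, each of which puts the lowest trimer exactly at threshold at $B$.*

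*(c) Along any sequence of spin-independent pair factors that tend uniformly to one, at least $n$ trimers eventually remain bound at $B$.*

The case $n=0$ corresponds to positions inward of the original $a_-$, that is, to smaller $|a|$. Parts (a) and (c) show that these, together with the original position, are exactly the limiting ground-state positions available to spin-independent pair factors. Part (b) adds every outward position.

Parts (a) and (c) use no property of the spin structure. They hold for any local multichannel model and for a single channel, where $s_{\rm res}=\infty$. In part (a) the shell may lie in the core, leaving the van der Waals tail untouched. In part (b) the shells may extend to large, though finite, distances.

Reference [5] established a departure of 45% at one resonance. Theorem 2 shows that no formula in $r_{\rm vdW}$, $s_{\rm res}$ and the background scattering length, with continuous dependence on them, predicts $a_-$ for all these potentials. Adding finitely many phase shifts or dimer energies does not help. Nor does making the resonance broad.

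Why, then, do calculations built on two-body data succeed? They also use smooth potentials, and we can say how much smoothness is needed. Let $\|\cdot\|_\sigma$ be the Hölder norm with exponent $\sigma$, and write $X[\phi]=\langle\phi|X|\phi\rangle$.

**Theorem 3.** *Let $1/2<\sigma<1$, and let $f$ be spin independent. Suppose that $G=f^2-1$ is supported in a fixed compact interval in $r>0$, with $\|G\|_\sigma\le1/2$. Then the changed Hamiltonian $H'$ and $J=\prod_\alpha f(r_\alpha)$ satisfy*

$$\big|H'[J\phi]-H[\phi]\big|\le C\big(\|G\|_\infty+\|G\|_\sigma^2\big)\,T[\phi]. \tag{7}$$

*Consequently, if $G\to0$ uniformly while $\|G\|_\sigma$ stays bounded, then $H'\to H$ in the norm-resolvent sense. The number of trimers is also eventually unchanged at each unbound field that is not a trimer threshold. Both conclusions fail for $\sigma=1/2$.*

Thus closeness of pair wave functions, the criterion of Ref. [4], does control the three-body spectrum when it is measured with an exponent above $1/2$. Uniform closeness is not enough. Table I collects the results.

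**Table I.** Limiting ground-state positions at fixed two-body physics, without deep dimers.

| Allowed change | Possible $a_-$ |
|---|---|
| Spin independent, bounded in $C^\sigma$ with $\sigma>1/2$ | Original value only |
| Spin independent, $\sigma=1/2$ or no Hölder bound | Original value and all inward values |
| Singlet and triplet changed separately, under the conditions of Theorem 2(b) | All values on the unbound branch |

Real potassium has deep dimers, so Theorems 1 and 3 apply to its Hamiltonian but Theorem 2 does not. For this case we have a weaker result, derived in the lossy zero-range theory that defines $\eta$ [2]. To first order in $W$, a spin-independent ripple at a distance $r_{\rm vdW}\ll\rho_1\ll|a|$ shifts the parameters of that theory by

$$\delta\ln|a_-|=-\frac{I_0-I_2\cos\varphi\,\cosh2\eta}{2s_0^2},\qquad \delta\eta=\frac{I_2\sin\varphi\,\sinh2\eta}{2s_0}. \tag{8}$$

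Here $I_0$ and $I_2$ are positive moments of $W$, and $\varphi$ takes every value as the shell is dilated. Both parameters therefore move, and $\eta$ can move in either direction. We have not determined their full range in the presence of deep dimers.

To conclude, we have found the exact freedom that two-body physics leaves in the Efimov ground-state position without deep dimers, a spin rule for its direction, and the regularity at which the spin-independent freedom disappears. These are statements about what can be inferred from two-body data. They do not revise the measurement of Ref. [5]. A ripple has potential amplitude of order $q^{3/2}$, and we do not suggest that potassium has one. Rather, the smoothness of molecular potentials is a necessary physical input to a prediction of $a_-$, separate from the precision of two-body spectroscopy.

---

# Supplemental Material

## I. Summary of the Method and Its Sources

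We remove the change in the potential by multiplying the wave function by a factor close to one. For two atoms this is exact. For three atoms it leaves an oscillating three-body term, whose averaged effect is Eq. (4).

Several ingredients are classical. Pair factors generate three-body terms in the transcorrelated method [13]. Oscillating one-body potentials have effective averages [14], and strong pair couplings produce three-spin terms in perturbative gadgets [15]. The logarithmic localization in Section IV A follows Vugalter and Zhislin [16]. The dyadic argument in Section IV C adapts the one behind Young's integral, where the exponent $1/2$ also appears [17]. To our knowledge, Eq. (4) and Theorems 2 and 3 are new.

We work with bosonic functions of fixed total spin projection on the six-dimensional center-of-mass space. There $T=-\Delta/2$, and

$$|\nabla r_\alpha|^2=2,\qquad \nabla r_\alpha\cdot\nabla r_\beta=c_{\alpha\beta}\quad(\alpha\ne\beta).$$

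On a function of one distance, $T$ acts as $-\Delta_r=-\partial_r^2-(2/r)\partial_r$. Hardy's inequality gives $\int|\phi|^2/r_\alpha^2\le4T[\phi]$. Therefore, on any region $\Sigma$ where at least one distance is below a fixed bound,

$$\int_\Sigma\big(|\phi|^2+|\phi||\nabla\phi|+|\nabla\phi|^2\big)\le C\,T[\phi]. \tag{S1}$$

We prove estimates for smooth, compactly supported $\phi$ and extend them by density.

## II. Two-Body Observables

Write the radial wave function for the potential $V+u$ as $f\phi$. Since $f$ commutes with its derivatives, Eq. (2) gives

$$-r^{-2}\big(r^2f^2\phi'\big)'+f\Big[\frac{\ell(\ell+1)}{r^2}+V+\mathcal E_2-E\Big]f\phi=0, \tag{S2}$$

where $\mathcal E_2$ is the internal energy of the two atoms.

This is a linear first-order system for $(\phi,\,r^2f^2\phi')$. Its coefficients contain no derivative of $f$, and they differ from the original ones by $O(\|f-1\|_\infty)$. By Grönwall's inequality, the solutions and the transfer matrix across the modified interval differ by the same order. The estimate is locally uniform in complex $E$ and $B$, so derivatives with respect to them also converge. Hence $f\to1$ implies invisibility.

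The form (2) is not very restrictive. Take a smooth spin-independent $\delta V$ supported in an interval. Suppose that the solution of $\Delta_r\tilde f=\delta V\tilde f$ with $\tilde f=1$ near the origin stays within $\epsilon$ of one on a slightly larger interval. Beyond the support, $\tilde f-1=b_0+b_1/r$ with $b_0,b_1=O(\epsilon)$. Cutting this off gives a pair factor with $u=\delta V+O(\epsilon)$, and Eq. (S1) controls the remainder.

## III. Induced Three-Body Force

Call a quadratic form *negligible* if it is bounded by $Cq^{-1/2}T[\phi]$.

### A. Averaging Estimates

Let $\Phi=\sum_\alpha n_\alpha r_\alpha$, with a fixed nonzero integer vector $(n_\alpha)$. Let $b$ be a smooth, compactly supported matrix function. Assume that on its support $r_\alpha\in I$ whenever $n_\alpha\ne0$.

Then $\nabla\Phi\ne0$ on that support. If at most two integers are nonzero, $|\nabla\Phi|^2\ge\sum n_\alpha^2$. If all three are nonzero, the condition $\rho_2<2\rho_1$ excludes collinear triangles, so the three gradients $\nabla r_\alpha$ are independent.

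Put $\mathbf n=\nabla\Phi/|\nabla\Phi|^2$. One integration by parts along $\mathbf n$ gives

$$\Big|\int\phi^\dagger b\,e^{iq\Phi}\phi\Big|\le\frac Cq\,T[\phi]. \tag{S3}$$

If $\mathbf t$ is a smooth vector field with $\mathbf t\cdot\nabla\Phi=0$, we also have

$$\Big|\int\phi^\dagger b\,e^{iq\Phi}\,\mathbf t\cdot\nabla\phi\Big|\le\frac Cq\,T[\phi]. \tag{S4}$$

To see this, set $M_{jk}=(\mathbf n_j\mathbf t_k-\mathbf t_j\mathbf n_k)\,b\,e^{iq\Phi}/(iq)$. Then $\sum_j\partial_jM_{jk}=b\,e^{iq\Phi}\mathbf t_k+O(1/q)$. Integrate by parts in $j$. The second derivatives of $\phi$ cancel because $M$ is antisymmetric in $j,k$. What remains is $-\sum\int\partial_j\phi^\dagger M_{jk}\partial_k\phi$, and $M=O(1/q)$.

### B. Corrected Wave Function

Write $s_\alpha=\sin qr_\alpha$, $\bar s_\alpha=\cos qr_\alpha$, $g_\alpha=q^{-1/2}A_\alpha s_\alpha$ and $U=\sum_\alpha u_\alpha$. Abbreviate $S_{\alpha\beta}=\{A_\alpha,A_\beta\}$ and $D_{\alpha\beta}=[A_\alpha,A_\beta]$. Define

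$$F=1+q^{-1/2}Y+q^{-1}\chi,\qquad Y=\sum_\alpha A_\alpha s_\alpha,\qquad \chi=\sum_{\alpha<\beta}S_{\alpha\beta}\,\kappa_{\alpha\beta},$$

$$\kappa_{\alpha\beta}=\frac12\left[\frac{\cos q(r_\alpha-r_\beta)}{2-c_{\alpha\beta}}-\frac{\cos q(r_\alpha+r_\beta)}{2+c_{\alpha\beta}}\right].$$

The matrix $F$ is Hermitian and invertible for large $q$. It preserves Bose symmetry and the spin projection. We shall prove

$$\big|(H+U)[F\phi]-(H+W)[\phi]\big|\le Cq^{-1/2}\,T[\phi]. \tag{S5}$$

With the matrix function $\mathcal R=-\frac12\Delta F+UF$, integration by parts gives the identity

$$(T+U)[F\phi]=\frac12\int|F\nabla\phi|^2+{\rm Re}\int\phi^\dagger F\mathcal R\,\phi+\frac12{\rm Re}\int\phi^\dagger[\nabla F,F]\cdot\nabla\phi. \tag{S6}$$

The first term differs negligibly from $T[\phi]$. Replacing $F\phi$ by $\phi$ in the bounded terms $\mathcal E+\sum V$ is also negligible, by Eq. (S1).

For the last term of Eq. (S6),

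$$[\nabla F,F]=\sum_{\alpha<\beta}D_{\alpha\beta}\big(\bar s_\alpha s_\beta\nabla r_\alpha-s_\alpha\bar s_\beta\nabla r_\beta\big)+O(q^{-1/2}).$$

The bracket equals

$$\tfrac12\sin q(r_\alpha+r_\beta)\,\nabla(r_\alpha-r_\beta)-\tfrac12\sin q(r_\alpha-r_\beta)\,\nabla(r_\alpha+r_\beta).$$

The two gradients are orthogonal because $|\nabla r_\alpha|=|\nabla r_\beta|$. By Eq. (S4), this term is negligible.

It remains to evaluate $F\mathcal R$. Since $\Delta_rg_\alpha=u_\alpha(1+g_\alpha)$, the one-pair terms cancel exactly:

$$\mathcal R=\sum_{\alpha\ne\beta}u_\alpha g_\beta+q^{-1}U\chi+q^{-1}T\chi.$$

This is supported in the compact set where at least two distances lie in $I$. Expanding Eq. (2) gives

$$u_\alpha=-q^{3/2}A_\alpha s_\alpha+qA_\alpha^2s_\alpha^2+q^{1/2}\Big[2\Big(A_\alpha'+\frac{A_\alpha}{r_\alpha}\Big)\bar s_\alpha-A_\alpha^3s_\alpha^3\Big]+O(1).$$

Because $\frac12|\nabla(r_\alpha\pm r_\beta)|^2=2\pm c_{\alpha\beta}$, we have

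$$q^{-1}T\chi=q\sum_{\alpha<\beta}S_{\alpha\beta}s_\alpha s_\beta+\mathcal B+O(q^{-1}),$$

where $\mathcal B$ is a sum of terms $\sin q(r_\alpha\pm r_\beta)$ with $q$-independent coefficients.

The terms of order $q$ in $\mathcal R$ cancel, leaving $\mathcal R=q^{1/2}\mathcal R_1+\mathcal R_0+O(q^{-1/2})$, with

$$\mathcal R_1=\sum_{\alpha\ne\beta}A_\alpha^2A_\beta\,s_\alpha^2s_\beta-Y\chi,$$

$$\mathcal R_0=\sum_{\alpha\ne\beta}\Big[2\Big(A'_\alpha+\frac{A_\alpha}{r_\alpha}\Big)\bar s_\alpha-A_\alpha^3s_\alpha^3\Big]A_\beta s_\beta+\sum_\alpha A_\alpha^2s_\alpha^2\,\chi+\mathcal B.$$

Thus

$$F\mathcal R=q^{1/2}\mathcal R_1+\mathcal R_0+Y\mathcal R_1+O(q^{-1/2}). \tag{S7}$$

The displayed terms are trigonometric polynomials in the three phases $qr_\alpha$. Each phase occurs with a factor supported in $r_\alpha\in I$. By Eq. (S3), all nonconstant Fourier terms are negligible, even at order $q^{1/2}$. Only the average $\langle\cdot\rangle$ over three independent phases survives.

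The function $\mathcal R_1$ is odd when all phases shift by $\pi$. Each term of $\mathcal R_0$ is odd when a suitable single phase shifts by $\pi$. Hence $\langle\mathcal R_1\rangle=\langle\mathcal R_0\rangle=0$.

For $\alpha\ne\beta$, the average $\langle s_\gamma s_\alpha^2s_\beta\rangle$ is $1/4$ if $\gamma=\beta$ and zero otherwise. In $\langle Y^2\chi\rangle$, only the averages $\langle s_\alpha s_\beta\kappa_{\alpha\beta}\rangle=1/[2(4-c_{\alpha\beta}^2)]$ contribute. Therefore

$$\langle Y\mathcal R_1\rangle=\sum_{\alpha<\beta}\left[\frac{A_\beta A_\alpha^2A_\beta+A_\alpha A_\beta^2A_\alpha}{4}-\frac{S_{\alpha\beta}^2}{2(4-c_{\alpha\beta}^2)}\right]. \tag{S8}$$

The numerator of the first term is $(S_{\alpha\beta}^2+D_{\alpha\beta}^\dagger D_{\alpha\beta})/2$, so Eq. (S8) equals $W$. This proves Eq. (S5). The constant is uniform when $A$ is replaced by $tA$ with $0\le t\le1$, which replaces $W$ by $t^4W$.

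### C. Superposition and Convergence

Suppose that $k-1$ ripples have been added, giving a Hamiltonian $H'$ and a factor $F$ with

$$\big|H'[F\phi]-(H+W)[\phi]\big|\le\epsilon\,T[\phi],\qquad\|F-1\|_\infty\le\epsilon, \tag{S9}$$

where $W$ is the sum of their forces. The Hamiltonian $H'$ is again of the form (1), so we may add one more ripple, with wave number $q_k$, factor $F_k$ and force $W_k$.

The new error is at most $Cq_k^{-1/2}T[F\phi]\le C'q_k^{-1/2}T[\phi]$. The constants depend on the earlier ripples, but $q_k$ is chosen afterward. Also, $W_k[F\phi]-W_k[\phi]=O(\epsilon)T[\phi]$. Hence $F_kF$ satisfies Eq. (S9) for $W+W_k$, with an error as small as desired. Section II applies at each step, so successive choices of large wave numbers give an invisible sequence.

Finally, choose $z$ so large that $H+W+z\ge T+1$. Equation (S9) gives

$$(1-C\epsilon)(H+W+z)\le F^\dagger(H'+z)F\le(1+C\epsilon)(H+W+z).$$

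Inverting these inequalities and using $\|F-1\|_\infty\le\epsilon$, we find $\|(H'+z)^{-1}-(H+W+z)^{-1}\|\le C'\epsilon$. This proves Theorem 1. ∎

### D. Spin Algebra

For scalar $A=w$, the commutator vanishes and $S_{\alpha\beta}=2w(r_\alpha)w(r_\beta)$. This gives Eq. (5).

The singlet projectors vanish on the quartet. At fixed spin projections, the doublet space is two dimensional, and $P^S_\alpha$ and $P^S_\beta$ project on unit vectors whose overlap has modulus $1/2$. Their commutator $D$ satisfies $D^\dagger D=\frac3{16}\Pi$. Their anticommutator has eigenvalues $3/4$ and $-1/4$, so its square is at most $\frac9{16}\Pi$. Equation (6) follows from

$$\frac18\left(\frac3{16}-\frac9{16}\,\frac{c^2}{4-c^2}\right)=\frac3{32}\,\frac{1-c^2}{4-c^2}.$$

## IV. Efimov Resonance Location

### A. Counting Trimers

Put $K=T+\mathcal E$. At an unbound field, $\mathcal E\ge0$ has only the entrance state in its kernel, and for some $\tau>0$,

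$$(1-\tau)K+V(r_\alpha)\ge0 \tag{S10}$$

on functions symmetric in pair $\alpha$. This says that the pair stays unbound when its interaction is strengthened slightly. We work in the completion of the test functions in the norm $K[\phi]^{1/2}$. A *trimer at threshold* is a nonzero solution of $H\phi=0$ in this space.

Let $R^2=\frac13\sum r_\alpha^2$. The cones $r_\alpha<R/10$ are disjoint. In cone $\alpha$, set $j_\alpha=\cos\vartheta$ and $j_0=\sin\vartheta$. Here $\vartheta$ rises linearly in $\ln(r_\alpha/R)$, from $0$ at $r_\alpha/R=e^{-\Lambda}/10$ to $\pi/2$ at $r_\alpha/R=1/10$. Set $j_\alpha=0$ outside its cone, and $j_0=1$ outside all cones.

Then $\sum j^2=1$ and $\sum|\nabla j|^2\le C\Lambda^{-2}\sum r_\alpha^{-2}$. Apply the localization identity

$$K[\phi]=\sum_jK[j\phi]-\frac12\int\sum_j|\nabla j|^2|\phi|^2$$

to the part $(1-\tau)K$ of $H$, and use Eq. (S10) on each $j_\alpha\phi$. The leftover potentials $(1-j_\alpha^2)V(r_\alpha)$ are bounded by $C_\Lambda(1+R)^{-6}$. For large $\Lambda$, Hardy's inequality gives

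$$H\ge\frac\tau2K-Z,\qquad Z=C(1+R)^{-6}. \tag{S11}$$

By Hardy's inequality and Rellich's theorem, both $Z$ and every $W$ are compact forms relative to $K$.

For a form $X$, define

$$\mu_k(X)=\inf_{\dim\mathcal S=k}\ \sup_{0\ne\phi\in\mathcal S}\frac{X[\phi]}{K[\phi]}.$$

The number of negative $\mu_k(H)$ is the number of trimers. By Eq. (S11), the essential spectrum of $H+W$ relative to $K$ lies in $[\tau/2,\infty)$.

The form $\tilde H[\phi]=H'[F\phi]$ in Eq. (S9) is within $\epsilon K$ of $H+W$. Each $\mu_k$ therefore changes by at most $\epsilon$, and the essential spectrum stays positive for $\epsilon<\tau/2$. Since $F$ is invertible, $\tilde H$ counts the trimers of $H'$. If $\mu_k(\tilde H)=0$, this value is an eigenvalue, and trimer $k$ of $H'$ is exactly at threshold.

At fixed wave numbers, scaling all ripple amplitudes by $t$ changes $\tilde H$ continuously in norm relative to $K$. Each $\mu_k$ is thus continuous in $t$.

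### B. Range of the Resonance Position

*Proof of Theorem 2(a).* By hypothesis, $\mu_{n+1}(H)>0$. Choose $n+1$ independent bosonic test functions in the entrance spin state, supported where the force (5) is strictly negative. If $w$ is multiplied by a large enough constant, $H+W$ is negative on their span. Hence $\mu_{n+1}(H+W)<0$.

Fix this $w$. For all large $q$, the ripple with amplitude $tw$ has $\mu_{n+1}>0$ at $t=0$ and $\mu_{n+1}<0$ at $t=1$. It therefore has $\mu_{n+1}=0$ at some $t_q\in(0,1)$. The amplitudes $t_qw$ are bounded, so the sequence is invisible. ∎

*Proof of Theorem 2(b).* Enumerate the shells with rational endpoints. In shell $j$, choose a singlet amplitude that is positive throughout the interior, and call its force $W_j\ge0$. The forces $W^{(k)}=k\sum_{j\le k}W_j$ are attainable by Theorem 1. We claim that $\mu_1(H+W^{(k)})>0$ for some $k$.

Otherwise there are functions $\phi_k$ with $K[\phi_k]=1$ and $(H+W^{(k)})[\phi_k]\le1/k$. Pass to a weakly convergent subsequence, with limit $\phi$. Equation (S11) gives $Z[\phi_k]\ge\tau/2-1/k$, so compactness implies $\phi\ne0$. The positive form $H+Z$ is weakly lower semicontinuous, so $H[\phi]\le0$. Finally, $kW_j[\phi_k]$ is bounded for each $j$, so $W_j[\phi]=0$.

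The two longest sides of a noncollinear triangle have a ratio below two. They therefore lie in the interior of one of our shells. By Eq. (6), $\Pi\phi=0$ almost everywhere, so $\phi$ is a pure quartet and every pair is a triplet. Hence

$$H[\phi]=\Big(T+\sum_\alpha V_T(r_\alpha)\Big)[\phi]+\mathcal E[\phi]>0.$$

The inequality is strict because the kernel of $\mathcal E$ contains no quartet state. This contradiction proves the claim.

Fix such a $k$, and choose the wave numbers as in Section III C, uniformly in the common amplitude $t\in[0,1]$. Then $\mu_1<0$ at $t=0$, since $n\ge1$, and $\mu_1>0$ at $t=1$. At some intermediate amplitude $\mu_1=0$. ∎

*Proof of Theorem 2(c).* For scalar $f$, use $F=J$ in Eq. (S6). The commutator vanishes, and

$$J\mathcal R=-\frac14\sum_{\alpha<\beta}G'(r_\alpha)G'(r_\beta)\big[1+G(r_\gamma)\big]c_{\alpha\beta}, \tag{S12}$$

where $\gamma$ is the remaining pair. All other changes in the form are $O(\|G\|_\infty)T[\phi]$.

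Collinear configurations have codimension two, and hence zero capacity. There is therefore an $n$-dimensional space of test functions, vanishing near them, on which $H$ is negative. On their support, the three distances can be used as part of a smooth coordinate system.

Integrate Eq. (S12) against $|\phi|^2$ by parts, once in $r_\alpha$ and once in $r_\beta$. No derivative falls on $G(r_\gamma)$, so the result is $O(\|G\|_\infty^2)$ on this fixed space. Thus $H'[J\phi]$ is eventually negative on it. ∎

### C. Sharp Regularity Threshold

To prove Theorem 3, we bound Eq. (S12) for general $\phi$. Put $M=\|G\|_\sigma$.

Take an even mollifier $m$ with small support, and let $m_j(r)=2^jm(2^jr)$. Write $G=\sum_{j\ge0}G_j$, with $G_0=m_0*G$ and $G_j=(m_j-m_{j-1})*G$. All pieces are supported in a fixed compact interval $I'$ in $r>0$, and

$$\|G_j\|_\infty\le CM2^{-j\sigma},\qquad\|G_j'\|_\infty\le CM2^{j(1-\sigma)}.$$

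For $j\ge1$, $G_j$ has a primitive supported in $I'$ and bounded by $CM2^{-j(1+\sigma)}$.

We first need an estimate that includes collinear triangles. Let $p_1,p_2,p_3$ be supported in $I'$, with $|p_i|\le b_i$. Suppose that $p_1$ has a primitive supported in $I'$ and bounded by $C2^{-j}b_1$. Then, for any fixed smooth function $h$ and any small $\epsilon>0$,

$$\Big|\int p_1(r_1)p_2(r_2)p_3(r_3)\,h\,|\phi|^2\Big|\le C_\epsilon\,b_1b_2b_3\,2^{-j(1/2-\epsilon)}\,T[\phi]. \tag{S13}$$

To prove this, let $\theta$ be the angle opposite $r_1$. Split the integral with a smooth cutoff between $\sin\theta=d$ and $\sin\theta=2d$.

The part with $\sin\theta\le2d$ occupies spherical caps of area $O(d^2)$. Since $H^1(S^2)$ embeds in every $L^p$ with $p<\infty$, it contributes at most $C_\epsilon b_1b_2b_3\,d^{2-4\epsilon}T[\phi]$.

On the other part, rotate one side in the plane of the triangle with angular velocity $r_1/(r_2r_3\sin\theta)$. This vector field changes $r_1$ at unit rate and fixes $r_2$ and $r_3$. Its size is $O(d^{-1})$ and its derivative is $O(d^{-2})$. Integration by parts along it gives at most $Cb_1b_2b_3\,2^{-j}d^{-2}T[\phi]$. Choosing $d=2^{-j/4}$ proves Eq. (S13).

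Now consider one term of Eq. (S12), with distances $x,y,z$. Expand it as

$$\sum_{j,k}G_j'(x)\,G_k'(y)\Big[1+\sum_lG_l(z)\Big]c.$$

By symmetry it suffices to treat $k\le j$.

For the terms with $l>j$, apply Eq. (S13) with $p_1=G_l$. Summing over $k\le j<l$ bounds them by

$$CM^3\sum_l2^{\,l(3/2-3\sigma+\epsilon)}\,T[\phi]. \tag{S14}$$

For the remaining terms, integrate by parts along the smooth field that stretches side $x$ radially and keeps side $y$ fixed. When the derivative does not fall on the function of $z$, the terms are bounded by

$$CM^2\sum_{k\le j}2^{-j\sigma+k(1-\sigma)}\,T[\phi]\le C'M^2\sum_j2^{\,j(1-2\sigma)}\,T[\phi]. \tag{S15}$$

When it does, we obtain products $G_j(x)G_k'(y)G_l'(z)$ with $k,l\le j$, multiplied by a smooth function. Apply Eq. (S13) with $p_1=G_j$, bounding the term $j=0$ directly. The sum again has the bound (S14).

Both series converge for $\sigma>1/2$ and small $\epsilon$. This proves Eq. (7).

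If $G\to0$ uniformly and $\|G\|_\sigma$ is bounded, interpolation gives $\|G\|_{\sigma'}\to0$ for $1/2<\sigma'<\sigma$. Equation (S9) then holds with $W=0$ and $\epsilon\to0$. The two convergence statements follow from Sections III C and IV A.

For sharpness, note that $|\sin qr-\sin qr'|\le(2q|r-r'|)^{1/2}$, so the ripples (3) are bounded in $C^{1/2}$. By Theorem 1 they converge to $H+W\ne H$. By Section IV B, a sufficiently strong one changes the number of trimers. ∎

### D. Deep Dimers and the Inelasticity Parameter

This subsection is a first-order calculation within zero-range theory. It is not used in Theorems 1–3.

For $r_{\rm vdW}\ll R\ll|a|$, the zero-energy wave function in the Efimov channel is $R^{-2}y(\xi)\Psi(\Omega)$. Here $\xi=\ln R$, and $\Psi$ is the normalized hyperangular function. Without $W$, one has $y\propto\sin(s_0\xi+\zeta)$, where ${\rm Im}\,\zeta=\eta$ and $s_0\ln|a_-|+{\rm Re}\,\zeta$ is a universal constant modulo $\pi$ [2].

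To first order in the force (5), coupling to other channels can be omitted, and

$$y''+s_0^2y=-v(\xi)\,y,\qquad v=-2R^2\langle\Psi|W|\Psi\rangle\ge0.$$

The variable-phase equation is $\zeta'=s_0^{-1}v\sin^2(s_0\xi+\zeta)$. Define

$$I_0=\int v\,d\xi,\qquad I_2e^{i\omega}=\int v\,e^{2is_0\xi}\,d\xi,\qquad\varphi=\omega+2\,{\rm Re}\,\zeta.$$

Then, to first order,

$$\delta\zeta=\frac{I_0-I_2\cos(\varphi+2i\eta)}{2s_0}. \tag{S16}$$

Its real and imaginary parts give Eq. (8).

On the support of $W$ we have $2\rho_1^2/3\le R^2\le2\rho_2^2$. The phase $2s_0\xi$ thus varies by less than $2s_0\ln(2\sqrt3)<\pi$, which implies $I_2>0$. Finally, the dilation $w(r)\to L^{-1/2}w(r/L)$ leaves $I_0$ and $I_2$ unchanged and adds $2s_0\ln L$ to $\varphi$.

## References

[1] V. Efimov, Phys. Lett. B **33**, 563 (1970).

[2] E. Braaten and H.-W. Hammer, Phys. Rep. **428**, 259 (2006).

[3] J. Wang, J. P. D'Incao, B. D. Esry, and C. H. Greene, Phys. Rev. Lett. **108**, 263001 (2012).

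[4] P. Naidon, S. Endo, and M. Ueda, Phys. Rev. Lett. **112**, 105301 (2014).

[5] R. Chapurin *et al.*, Phys. Rev. Lett. **123**, 233402 (2019).

[6] T. Secker, J.-L. Li, P. M. A. Mestrom, and S. J. J. M. F. Kokkelmans, Phys. Rev. A **103**, 022825 (2021).

[7] J. Etrych *et al.*, Phys. Rev. Research **5**, 013174 (2023).

[8] R. Schmidt, S. P. Rath, and W. Zwerger, Eur. Phys. J. B **85**, 386 (2012); C. Langmack, R. Schmidt, and W. Zwerger, Phys. Rev. A **97**, 033623 (2018).

[9] T. Secker, D. J. M. Ahmed-Braun, P. M. A. Mestrom, and S. J. J. M. F. Kokkelmans, Phys. Rev. A **103**, 052805 (2021).

[10] J. van de Kraats, D. J. M. Ahmed-Braun, J.-L. Li, and S. J. J. M. F. Kokkelmans, Phys. Rev. Lett. **132**, 133402 (2024).

[11] J. P. D'Incao, C. H. Greene, and B. D. Esry, J. Phys. B **42**, 044016 (2009).

[12] W. N. Polyzou and W. Glöckle, Few-Body Syst. **9**, 97 (1990); H.-W. Hammer, A. Nogga, and A. Schwenk, Rev. Mod. Phys. **85**, 197 (2013).

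[13] S. F. Boys and N. C. Handy, Proc. R. Soc. Lond. A **310**, 43 (1969).

[14] V. Duchêne, I. Vukićević, and M. I. Weinstein, Commun. Pure Appl. Math. **67**, 83 (2014).

[15] J. Kempe, A. Kitaev, and O. Regev, SIAM J. Comput. **35**, 1070 (2006).

[16] S. A. Vugalter and G. M. Zhislin, Commun. Math. Phys. **87**, 89 (1982).

[17] L. C. Young, Acta Math. **67**, 251 (1936).
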